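\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),font=\normalfont}
\usepackage[unicode]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\F{\mathbb F}
\def\A{\mathbb A}\def\P{\mathbb P}\def\G{\mathbb G}
\def\1{\mathbf 1}\def\O{\mathcal O}\def\M{\mathcal M}
\def\L{\mathrm L}\def\K{\mathrm K}\def\H{\mathrm H}
\def\KH{\mathrm{KH}}\def\KGL{\mathrm{KGL}}\def\kgl{\mathrm{kgl}}
\def\MGL{\mathrm{MGL}}\def\MA{\mathrm{MGL}_{\mathbb A}}\def\KA{\mathrm{KGL}_{\mathbb A}}
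\def\MS{\mathrm{MS}}\def\SH{\mathrm{SH}}\def\Sm{\mathrm{Sm}}
\def\Pic{\mathrm{Pic}}\def\Vect{\mathrm{Vect}}\def\GL{\mathrm{GL}}
\def\Map{\mathrm{Map}}\def\id{\mathrm{id}}
\def\lis{\mathrm{lis}}\def\cdh{\mathrm{cdh}}\def\gp{\mathrm{gp}}
\def\SigmaP{\Sigma_{\mathbb P^1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\title{The Conner--Floyd isomorphism without inverting the Bott element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Annala, Hoyois, and Iwasa recover the K-theory of a qcqs derived scheme $X$ from its algebraic cobordism by imposing the multiplicative formal group law and inverting the Bott element $\beta$. We show that the inversion can be omitted. For $n\geq 0$, the map
\[
\bigl(\MGL^{**}(X)\otimes_{\L}\Z[\beta]\bigr)^{2q-n,q}\to \K_n(X)
\]
is bijective for $q\leq 0$ and injective for $q\leq 2$, after inverting the primes that are not invertible on $X$. Both bounds are optimal. The same holds integrally for every $X$ if $\MGL$ is replaced by the left Kan extension of Voevodsky's cobordism from smooth schemes. The proofs rest on an approximation of the infinite loop spaces of cobordism by smooth schemes over $\Z$.
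\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this article we show that the algebraic K-groups of a derived scheme are explicit quotients of its cobordism groups, at least away from the residue characteristics, and we determine the weights in which this happens.

Let $\MGL$ be the non-$\A^1$-invariant algebraic cobordism spectrum and let $\L$ be the Lazard ring. The formal group law $x+y-\beta xy$ is classified by a surjection $\L\to\Z[\beta]$, whose kernel we denote by $I$. We choose homogeneous polynomial generators $a_i\in\L_i$ such that $a_1\mapsto\beta$ and $I=(a_2,a_3,\dotsc)$. For a qcqs derived scheme $X$, the orientation of K-theory induces the \emph{Todd map}
\begin{equation}\label{eqn:todd}
t\colon \bigl(\MGL^{**}(X)\otimes_\L\Z[\beta]\bigr)^{p,q}=\bigl(\MGL^{**}(X)/I\bigr)^{p,q}\to \K_{2q-p}(X).
\end{equation}
The Conner--Floyd isomorphism of Annala, Hoyois, and Iwasa \cite[Theorem 8.11]{AHI} says that these maps become an isomorphism in the colimit along multiplication by $\beta$. Thus a class killed by $t$ is killed by some power of $\beta$, but the theorem gives no bound on this power. Our main result is that the colimit is attained at a stage that does not depend on $X$.

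\begin{theorem}[Conner--Floyd isomorphism without localization, Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp}]\label{intro:main}
Let $X$ be a qcqs derived scheme, let $p,q\in\Z$, and let $w=\max(q,p-q)$.
\begin{enumerate}
\item If $w\leq 0$, then \eqref{eqn:todd} is surjective.
\item If $w\leq 2$, then the kernel of \eqref{eqn:todd} is a torsion group, and it has no $\ell$-torsion for any prime $\ell$ that is invertible on $X$.
\end{enumerate}
Neither bound on $w$ can be increased, even for smooth varieties over $\Q$.
\end{theorem}

Note that $w=q$ when $2q-p\geq 0$. In particular, for every qcqs derived $\Q$-scheme $X$ and every $n\geq 0$ we obtain the integral formula
\[
\K_n(X)\simeq \MGL^{-n,0}(X)\Big/\sum_{i\geq 2}a_i\cdot\MGL^{2i-n,i}(X).
\]

One would like Theorem~\ref{intro:main}(ii) to hold at all primes. We are not able to prove this for the spectrum $\MGL$ itself, because we do not control its failure of $\A^1$-invariance at the residue characteristics. We do obtain integral statements for two other extensions of Voevodsky's cobordism $\MA$ to singular schemes. The first is \emph{lisse cobordism} $\MGL_\lis$, the Nisnevich-local left Kan extension of $\MA$ from smooth $\Z$-schemes. It is defined in analogy with lisse motivic cohomology \cite{EM}, and it maps to K-theory. The second is $\MA$ itself, which maps to homotopy K-theory.

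\begin{theorem}[Integral versions, Theorem~\ref{thm:lisse} and Corollary~\ref{cor:KH}]\label{intro:integral}
Let $X$ be a qcqs derived scheme.
\begin{enumerate}
\item For $n\geq 0$, the map $(\MGL_\lis^{**}(X)/I)^{2q-n,q}\to\K_n(X)$ is bijective if $q\leq 0$ and injective if $q\leq 2$.
\item If $X$ is a scheme over a field of any characteristic, the map $(\MA^{**}(X)/I)^{p,q}\to\KH_{2q-p}(X)$ is bijective if $\max(q,p-q)\leq 0$ and injective if $\max(q,p-q)\leq 2$.
\end{enumerate}
\end{theorem}

These are unstable statements, and they come from the following property of the infinite loop spaces $W_q=\Omega^\infty\SigmaP^q\MA$ over $\Z$.

\begin{theorem}[Smooth approximation, Theorem~\ref{thm:smooth}]\label{intro:smooth}
Let $q\geq 0$. In $\SH(\Z)$, every map from a compact object to $\Sigma^\infty W_q$ factors through $\Sigma^\infty_+U$ for some smooth $\Z$-scheme $U$.
\end{theorem}

For a smooth scheme and $p=2q$, the injectivity of the Todd map in weights $\leq 2$ follows from the Hopkins--Morel isomorphism. We rewrite this injectivity as a congruence modulo $I$ between a cobordism class and an explicit series in the Chern classes of its Todd image. By Theorem~\ref{intro:smooth}, the congruence holds for the tautological class on $W_2$, and from there it spreads to higher cobordism groups and to singular schemes. This gives Theorem~\ref{intro:integral}. For Theorem~\ref{intro:main}, we show that $\MGL$ and $\MA$ differ only rationally away from the residue characteristics, and we lift the terms of the congruence across this difference.

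\subsection*{Related work}

The Conner--Floyd isomorphism in $\A^1$-homotopy theory is due to Spitzweck and {\O}stv{\ae}r \cite{SO}. The non-$\A^1$-invariant theorem of \cite{AHI} was extended to homology and to other Landweber exact theories in \cite{atiyah}. The Bott element is inverted in all of these results. Without inverting it, Dai and Levine \cite{DL} identified $\MA^{2*,*}(X)\otimes_\L\Z[\beta]$ with connective K-theory for smooth varieties in characteristic zero. Our Proposition~\ref{prop:geometric} is a version of this for smooth $\Z$-schemes. In topology, the analogue of Theorem~\ref{intro:main} follows from Wilson's splitting theorem \cite{Wilson}, which was our model.

We use the description of $W_q$ over a field in terms of finite syntomic schemes from \cite{EHKSY}, and our treatment of the group completion follows an idea of \cite{BEHKSY}. We also use the integral Hopkins--Morel isomorphism of Bachmann and Hopkins \cite{BHop}. They study the same spaces $W_q$ over Dedekind schemes and prove that they are stable under base change. The base change step in the proof of Theorem~\ref{thm:smooth} is therefore not new, and their work is the closest to ours in the case of smooth schemes. The $\A^1$-invariance of motivic spectra away from the residue characteristics is the subject of recent work of Burghardt \cite{Burghardt}. We claim no novelty for Proposition~\ref{prop:rigid}, which we prove for completeness.

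\subsection*{Conventions and notation}

As in \cite{atiyah}, $\MS_S$ denotes the Nisnevich-local version of the $\infty$-category of motivic spectra of \cite{AHI}, and $\MGL$ and $\KGL$ are objects of it. The Morel--Voevodsky category $\SH(S)\subset\MS_S$ consists of the $\A^1$-invariant objects. We write $\MA$ and $\KA$ for the $\A^1$-localizations of $\MGL$ and $\KGL$. The latter represents $\KH$ \cite{Cisinski}, and it agrees with $\KGL$ over $\Z$.

Smooth schemes are of finite presentation. For a motivic spectrum $N$ over $S$, we write $\omega^\infty N$ for the underlying Nisnevich sheaf of spectra on $\Sm_S$ and $\Omega^\infty N$ for the underlying sheaf of pointed anima. The functor $\Sigma^\infty$ is the $\P^1$-suspension spectrum. The \emph{weight} of a class in $N^{p,q}$ is $q$. The letter $\ell$ denotes a prime. We normalize Chern classes in K-theory by $\beta c_1(\mathcal L)=1-[\mathcal L^\vee]$, and we write $t$ for all variants of the Todd map.

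\section{Rigidity for modules over algebraic cobordism}

The next argument is modeled on Suslin's proof of rigidity \cite{Suslin}.

\begin{proposition}[Rigidity]\label{prop:rigid}
Let $S$ be a derived scheme on which $\ell$ is invertible, and let $E$ be an $\MGL$-module in the homotopy category of $\MS_S$. Then $E/\ell$ is $\A^1$-invariant.
\end{proposition}

\begin{proof}
Fix $T\in\Sm_S$. All schemes below are defined over $\Z[1/\ell]$ and are implicitly base changed to $T$. For a map $V\to Y$, let $E^{**}(Y,V)$ be the relative cohomology. An effective Cartier divisor $D\subset Y$ has a class $c(D)\in\MGL^{2,1}(Y,Y-D)$, namely the first Chern class of $\O(D)$ with its trivialization away from $D$. Let $z$ be the coordinate on $\A^1\subset\P^1$, and let $e_a=c(\{a\})$ for $a\in\{0,1\}$.

We first claim that, for all $\alpha\in E^{**}(\A^1)$,
\begin{equation}\label{eqn:projection}
e_a\cdot\alpha=e_a\cdot\alpha(a)\quad\text{in}\quad E^{**}(\A^1,\A^1-\{a\}).
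\end{equation}
We may assume $a=0$ and $\alpha(0)=0$. Let $Y$ be the blowup of $\A^1\times\P^1$ at $(0,1)$, let $D\subset Y$ be the strict transform of $0\times\P^1$, and consider
\[
\kappa=c(D)\cdot\alpha\in E^{**}(Y,\G_m\times\P^1).
\]
This class vanishes on the exceptional divisor, since $\alpha$ does. By elementary blowup excision, it comes from a class $\kappa'\in E^{**}(\A^1\times\P^1,\G_m\times\P^1)$. The restriction of $\kappa'$ to $\A^1\times 0$ is $e_0\alpha$. Its restriction to $\A^1\times 1$ is zero, because the strict transform of $\A^1\times 1$ does not meet $D$. The two restrictions agree by $\P^1$-homotopy invariance \cite[Corollary 4.4]{AHI}, which proves \eqref{eqn:projection}.

Let $V$ be obtained from the \'etale cover $v^\ell=(z-1)/z$ of $\P^1-\{0,1\}$ by removing the points over $\infty$ at which $v\neq 1$. Then $V\to\P^1$ is an \'etale neighborhood of $\infty$. With $V'=V\times_{\P^1}\A^1$, Nisnevich descent gives $E^{**}(\P^1,V)\simeq E^{**}(\A^1,V')$. For $e\in\MGL^{2,1}(\P^1,V)$, we define $\langle e,\alpha\rangle$ as the image of $e\cdot\alpha$ under
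\[
E^{**}(\A^1,V')\simeq E^{**}(\P^1,V)\to E^{**}(\P^1)\to E^{*-2,*-1}(T),
\]
where the last map extracts the coefficient of $c_1(\O(1))$. This pairing is biadditive and natural in $T$. By \eqref{eqn:projection}, we have $\langle e_a,\alpha\rangle=\alpha(a)$.

The classes $e_0$ and $e_1$ come from the same line bundle on $\P^1$, with two trivializations over $V$ that differ by the unit $v^\ell$. Hence $e_1-e_0$ is, up to sign, the image of $v^\ell$ under the homomorphisms
\[
\O(V)^\times\to\pi_1\Pic(V)\xrightarrow{c_1}\MGL^{1,1}(V)\xrightarrow{\partial}\MGL^{2,1}(\P^1,V).
\]
Thus $e_1-e_0=\ell e$ for some $e$, and $\alpha(1)-\alpha(0)=\ell\langle e,\alpha\rangle$. Replacing $T$ by $\A^1_T$ and $\alpha$ by its pullback along the multiplication $m\colon\A^1\times\A^1\to\A^1$, we get $\alpha-\alpha(0)=\ell\langle e,m^*\alpha\rangle$. So $\ell$ acts invertibly on the complement of $E^{**}(T)$ in $E^{**}(\A^1_T)$.
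\end{proof}

\begin{corollary}\label{cor:rational}
If $S$ is qcqs and $\ell$ is invertible on $S$, the fibers of $\MGL\to\MA$ and of $\KGL\to\KA$ become rational after localization at $\ell$.
\end{corollary}

\begin{proof}
The $\A^1$-localization is exact, so both fibers vanish modulo $\ell$ by Proposition~\ref{prop:rigid}.
\end{proof}

\section{Cobordism of smooth schemes}

In this section and the next, $B$ is $\Spec\Z$ or $\Spec\F_\ell$. Let $\H\Z\in\SH(B)$ be the motivic cohomology spectrum of \cite{Spitzweck}. We call a motivic spectrum over $S$ \emph{connective} if it lies in the subcategory of $\SH(S)$ generated under colimits by the objects $\Sigma^{j,j}\Sigma^\infty_+U$ with $j\in\Z$ and $U\in\Sm_S$. This applies to $\MA$ and to its quotients by the elements $a_i$. We use the following results.
\begin{enumerate}[label=(\alph*)]
\item \emph{The Hopkins--Morel isomorphism.} The orientation of $\H\Z$ induces $\MA/(a_1,a_2,\dotsc)\simeq\H\Z$. This is proved in \cite{Hoyois,Spitzweck} away from the residue characteristics and in \cite[Theorem 7.2]{BHop} integrally.
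\item \emph{Motivic cohomology.} For $U\in\Sm_B$, we have $\H\Z^{p,q}(U)=0$ if $q<0$, if $p>2q$, or if $q=0$ and $p\neq0$. The first Chern class gives $\H\Z^{1,1}(U)=\O(U)^\times$. The Nisnevich stalks of $\H\Z^{p,q}$ vanish for $p>q$. See \cite{Geisser,Spitzweck}.
\item \emph{Shifted connectivity.} If $S$ is noetherian of dimension $d$ and $N\in\SH(S)$ is connective, then the sheaf $\omega^\infty N$ is $(-d)$-connective \cite{Druzhinin}.
\end{enumerate}

\begin{lemma}[D\'evissage]\label{lem:devissage}
Let $h$ be a homological functor from $\SH(B)$ to abelian groups that preserves filtered colimits. Suppose there is an integer $j_0$ such that $h(\SigmaP^jN)=0$ for all $j\geq j_0$ and all connective $N$. If $h(\SigmaP^j\H\Z)=0$ for all $j\geq q$, then $h(\SigmaP^q\MA)=0$.
\end{lemma}

\begin{proof}
Let $N_m=\MA/(a_1,\dotsc,a_m)$. We show by descending induction on $j\geq q$ that $h(\SigmaP^jN_m)=0$ for all $m\geq 0$. This holds for $j\geq j_0$. If it holds for all larger values of $j$, the cofiber sequences
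\[
\SigmaP^{j+m+1}N_m\to\SigmaP^jN_m\to\SigmaP^jN_{m+1}
\]
show that the maps $h(\SigmaP^jN_m)\to h(\SigmaP^jN_{m+1})$ are injective. The colimit of these groups is $h(\SigmaP^j\H\Z)=0$ by (a).
\end{proof}

\begin{proposition}\label{prop:vanishing}
\leavevmode
\begin{enumerate}
\item For $U\in\Sm_B$ and $p>2q$, we have $\MA^{p,q}(U)=0$.
\item The sheaf $\omega^\infty\SigmaP^q\MA$ is $\max(q,0)$-connective.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), apply Lemma~\ref{lem:devissage} to $h(N)=N^{p-2q,0}(U)$. For (ii), apply it to a Nisnevich stalk of $\pi_i\omega^\infty N$ with $i<\max(q,0)$. In both cases the two hypotheses follow from (c) and (b), respectively.
\end{proof}

\begin{proposition}\label{prop:geometric}
Let $U\in\Sm_B$. If $u\in\MA^{4,2}(U)$ satisfies $t(u)=0$, then $u\in I\cdot\MA^{2*,*}(U)$.
\end{proposition}

\begin{proof}
If an $\MA$-module $N$ satisfies $N^{p,q}(U)=0$ for $p>2q$, then so does $N/a_i$, and $(N/a_i)^{2*,*}(U)=N^{2*,*}(U)/a_i$. By Proposition~\ref{prop:vanishing}(i), the spectrum $\kgl=\MA/(a_2,a_3,\dotsc)$ therefore satisfies
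\[
\kgl^{2*,*}(U)=\MA^{2*,*}(U)/I.
\]
By the Conner--Floyd isomorphism \cite{SO}, the image of $u$ in this group is killed by a power of $\beta$. By (a), we have exact sequences
\[
\kgl^{2q-3,q-1}(U)\to\H\Z^{2q-3,q-1}(U)\to\kgl^{2q,q}(U)\xrightarrow{\beta}\kgl^{2q-2,q-1}(U).
\]
For $q\leq 1$ the second group is zero. For $q=2$ it is $\O(U)^\times$, and the first map is surjective because the first Chern class is defined in $\MA$. Hence $\beta$ is injective in weights $\leq 2$, and the image of $u$ is zero.
\end{proof}

\section{Lisse and cdh extensions}

Let $Z$ be a presheaf of pointed anima or of spectra on $\Sm_B$. We extend it to qcqs derived $B$-schemes in two ways.
\begin{itemize}
\item $Z^\lis$ is the Nisnevich sheafification of the left Kan extension of $Z$.
\item On classical $B$-schemes of finite type, $Z^\cdh$ is the cdh sheafification of the left Kan extension of $Z$. In general, $Z^\cdh(X)$ is the filtered colimit of $Z^\cdh(T)$ over the maps from the classical truncation of $X$ to such schemes $T$.
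\end{itemize}
There is a natural map $Z^\lis\to Z^\cdh$. For $N\in\SH(B)$ and $\epsilon\in\{\lis,\cdh\}$, we write $N^\epsilon=(\omega^\infty N)^\epsilon$. The functor $N\mapsto N^\epsilon(X)$ is exact and preserves filtered colimits. Unless stated otherwise $B=\Spec\Z$, and we define \emph{lisse cobordism} by
\[
\MGL_\lis^{2q-n,q}(X)=\pi_n(\SigmaP^q\MA)^\lis(X).
\]

Let $\underline N(X)$ be the spectrum of maps $\1\to N_X$ in $\SH(X)$. This is a finitary cdh sheaf \cite{Cisinski} that depends only on the classical truncation of $X$ \cite{Khan}, so there is a natural map $N^\cdh\to\underline N$. For K-theory we have
\begin{equation}\label{eqn:K}
\Omega^\infty\KGL^\lis(X)=\Omega^\infty\K(X),\qquad \KGL^\cdh(X)=\KH(X).
\end{equation}
The first equality holds because connective K-theory of affine schemes is left Kan extended from smooth $\Z$-schemes \cite[Example A.0.6]{EHKSY}. The second then follows from \cite[Theorem 6.3]{KST}.

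\begin{lemma}\label{lem:loop}
If the sheaf $\omega^\infty N$ is connective, then $(\Omega^\infty N)^\epsilon\simeq\Omega^\infty N^\epsilon$ for $\epsilon\in\{\lis,\cdh\}$.
\end{lemma}

\begin{proof}
Left Kan extension preserves Nisnevich-local equivalences, so we may replace $\omega^\infty N$ by its sectionwise connective cover. The Kan extension is computed by sifted colimits, since $\Sm_B$ has finite products. The functor $\Omega^\infty$ commutes with sifted colimits of connective spectra and with sheafification.
\end{proof}

The lemma applies to $\KGL$, and to all $\SigmaP^q\MA$ by Proposition~\ref{prop:vanishing}(ii).

\begin{proposition}[cdh comparison]\label{prop:cdh}
Let $N=\SigmaP^q\MA\in\SH(B)$ with $q\geq 0$, and let $X$ be a qcqs derived $B$-scheme. The map $N^\cdh(X)\to\underline N(X)$ is an isomorphism if $X$ is an $\F_\ell$-scheme, and it is an isomorphism after localization at $\ell$ if $\ell$ is invertible on $X$.
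\end{proposition}

\begin{proof}
The same statement for $N=\SigmaP^j\H\Z$ with $j\geq0$ is due to Bachmann, Elmanto, and Morrow \cite{BEM}; see also \cite[Section 1.1]{EM}. (When $\ell$ is invertible, both sides are rationally an Adams eigenspace of $\KH$, and modulo $\ell$ both are the cdh sheafification of truncated \'etale cohomology.)

By continuity, we may assume that $X$ is classical of finite type, of dimension $d$. Let $h(N)$ be a fixed homotopy group of the cofiber of $N^\cdh(X)\to\underline N(X)$, localized at $\ell$ in the second case. If $N$ is connective, then by (c) the spectrum $\underline N(X)$ is $(-2d)$-connective and $N^\cdh(X)$ is $(-d-1)$-connective, because $X$ has Nisnevich and cdh cohomological dimension at most $d$. Since $\SigmaP^jN$ is the $j$-fold suspension of a connective object, Lemma~\ref{lem:devissage} applies.
\end{proof}

\section{The infinite loop spaces of algebraic cobordism}

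Fix $r\geq 1$. For a scheme $T$, let $\M(T)$ be the groupoid of finite syntomic $T$-schemes equipped with a map to $\P^r$. It is an $\mathbb E_\infty$-monoid under disjoint union. We regard $\M$ as a presheaf on $\Sm_S$ for varying $S$. By \cite[Sections 3.4 and 4.2]{EHKSY}, there is a map
\begin{equation}\label{eqn:model}
\M^\gp\to Q_S=\Omega^\infty(\MA\otimes\Sigma^\infty_+\P^r)\simeq\prod_{q=0}^r\Omega^\infty\SigmaP^q\MA,
\end{equation}
natural in $S$, which is a motivic equivalence when $S$ is the spectrum of a perfect field.

As a Zariski sheaf, $\M$ is the disjoint union of the quotients $V_d/\GL_d$ for $d\geq0$. Here $V_d$ classifies syntomic algebra structures on $\O^d$ together with a map from the spectrum to $\P^r$. It is a $\Z$-scheme of finite type, and it is smooth because finite syntomic schemes have unobstructed deformations and $\P^r$ is smooth. In particular, $\Sigma^\infty_+\M$ and $\Sigma^\infty_+\M^\gp$ are stable under base change.

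\begin{lemma}[Group completion]\label{lem:group}
Let $x\in\M(\Z)$ be the scheme $\Spec\Z$ with a constant map to $\P^r$. Then $\Sigma^\infty_+\M^\gp\simeq(\Sigma^\infty_+\M)[x^{-1}]$ in $\SH(\Z)$.
\end{lemma}

\begin{proof}
By the universal properties of the two commutative algebras, it suffices to show that every section of $\M$ over a smooth scheme $T$ maps to a unit in $(\Sigma^\infty_+\M)[x^{-1}]$. Pullback to the residue fields of $T$ is conservative \cite[Proposition B.3]{norms}. It thus suffices to show that every $Z\in\M(k)$, for $k$ a field, is up to $\A^1$-homotopy a summand of a multiple of $x$.

The map $Z\to\P^r$ is given by a unimodular vector over an artinian ring. Elementary matrices act transitively on such vectors, so we may assume that the map is constant. Embed $Z$ in $\A^n_k=\Spec k[z_1,\dotsc,z_n]$ with ideal $J$, and choose $f_1,\dotsc,f_n\in J$ forming a basis of $J/J^2$. For $e$ large, the polynomials of degree $<e$ surject onto $k[z]/J^2$. Hence there are $h_i$ of degree $<e$ with $z_i^e+h_i\equiv f_i$ modulo $J^2$. The equations $z_i^e+sh_i=0$ define a finite syntomic scheme over the affine line with coordinate $s$. Its fiber at $1$ contains $Z$ as an open and closed subscheme, by Nakayama's lemma. Its fiber at $0$ is defined by the equations $z_i^e=0$. Repeated use of the families $z_i^{j-1}(z_i-s)=0$ connects the latter to a disjoint union of rational points.
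\end{proof}

\begin{theorem}[Smooth approximation]\label{thm:smooth}
Let $q\geq 0$ and let $W_q=\Omega^\infty\SigmaP^q\MA$ over $\Z$. Every map from a compact object of $\SH(\Z)$ to $\Sigma^\infty W_q$ factors through $\Sigma^\infty_+U$ for some $U\in\Sm_\Z$.
\end{theorem}

\begin{proof}
The class of objects with this factorization property is closed under retracts, direct sums, and filtered colimits. Let $\mathrm{St}_{d,e}$ be the Stiefel scheme of surjections $\O^e\to\O^d$. Since $\mathrm{St}_{d,\infty}$ is motivically contractible, $V_d/\GL_d$ is motivically equivalent to the colimit over $e$ of the quotients $(V_d\times\mathrm{St}_{d,e})/\GL_d$. These are Zariski-locally trivial $V_d$-bundles over Grassmannians, hence smooth schemes. So $\Sigma^\infty_+\M$ has the property. By Lemma~\ref{lem:group}, so does $\Sigma^\infty_+\M^\gp$, which is a sequential colimit of copies of $\Sigma^\infty_+\M$.

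For $r\geq q$, the object $\Sigma^\infty W_q$ is a retract of $\Sigma^\infty_+Q_\Z$. It remains to show that \eqref{eqn:model} induces an isomorphism $\Sigma^\infty_+\M^\gp\to\Sigma^\infty_+Q_\Z$. This can be checked over the prime fields, where \eqref{eqn:model} is a motivic equivalence. We are thus reduced to showing that $\Sigma^\infty_+Q$ commutes with base change from $\Z$ to a prime field. For $\Q$ this is clear, as $\Omega^\infty$ commutes with pro-smooth base change.

Let $i\colon\Spec\F_\ell\to\Spec\Z$ and let $N\in\SH(\F_\ell)$. The presheaf $T\mapsto\Omega^\infty\underline N(T_{\F_\ell})$ is a cdh sheaf on $\Z$-schemes of finite type, whose restriction to $\Sm_\Z$ is $\Omega^\infty i_*N$. By adjunction,
\[
\Map(i^*\Sigma^\infty_+Q_\Z,N)\simeq\Map(Q_\Z^\cdh|_{\F_\ell},\Omega^\infty\underline N),\qquad
\Map(\Sigma^\infty_+Q_{\F_\ell},N)\simeq\Map(Q_{\F_\ell}^\cdh,\Omega^\infty\underline N),
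\]
where the right-hand sides are computed in presheaves on $\F_\ell$-schemes of finite type. By Lemma~\ref{lem:loop} and Proposition~\ref{prop:cdh}, applied with $B=\Spec\Z$ and with $B=\Spec\F_\ell$, both $Q_\Z^\cdh|_{\F_\ell}$ and $Q_{\F_\ell}^\cdh$ are the presheaf $T\mapsto Q_T(T)$. Hence $i^*\Sigma^\infty_+Q_\Z\simeq\Sigma^\infty_+Q_{\F_\ell}$.
\end{proof}

\section{The universal relation}

From now on the base is $\Z$. Let $K=\Omega^\infty\KGL$, with tautological class $\xi$. For all $q\in\Z$, let $W_q=\Omega^\infty\SigmaP^q\MA$ and let $t_q\colon W_q\to K$ be the Todd map.

\begin{construction}\label{cst:theta}
The sheaf $K$ is a disjoint union of copies of its rank zero part, and the latter has the same suspension spectrum as $\Vect_\infty$. Its oriented cohomology is therefore a power series ring in the Chern classes, and identities in it can be checked on sums of line bundles \cite[Theorem 6.3 and the proof of Proposition 7.1]{AHI}. We define reduced classes
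\[
\sigma=\rk\xi-a_1c_1(\xi^\vee)\in\MGL^{0,0}(K),\qquad
\theta=-\sum_{i\geq 2}(-a_1)^{i-2}c_i(\xi^\vee)\in\MGL^{4,2}(K).
\]
In K-theory we have $\beta c_1(\xi^\vee)=\rk\xi-\xi$ and $\sum_{i\geq0}(-\beta)^ic_i(\xi^\vee)=\det\xi$. Hence
\begin{equation}\label{eqn:theta}
t(\sigma)=\xi,\qquad t(\theta)=\xi-\rk\xi-(\det\xi-1).
\end{equation}
The class $\theta$ defines a pointed map $\theta_2\colon K\to W_2$. Applying $\Omega_{\P^1}^{2-q}$ and Bott periodicity, we get pointed maps $\theta_q\colon K\to W_q$ for all $q\leq 2$. We let
\[
\delta_q\colon\Sigma^\infty W_q\to\SigmaP^q\MA
\]
be adjoint to the endomorphism $\id-\theta_q\circ t_q$ of $W_q$.
\end{construction}

\begin{proposition}[Universal relation]\label{prop:relation}
Let $q\leq 2$ and let $C\to\Sigma^\infty W_q$ be a map in $\SH(\Z)$ with $C$ compact. Then the restriction of $\delta_q$ to $C$ belongs to $I\cdot\MA^{2*,*}(C)$.
\end{proposition}

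\begin{proof}
The class $\delta_q$ is the pullback of $\delta_2$ along the counit $(\P^1)^{\wedge(2-q)}\wedge W_q\to W_2$, so we may assume $q=2$. The sheaf $W_2$ is $2$-connective by Proposition~\ref{prop:vanishing}(ii), while the target of $(\rk,\det)\colon K\to\underline\Z\times\Pic$ is $1$-truncated. Hence $(\rk,\det)\circ t_2$ is nullhomotopic, and \eqref{eqn:theta} gives $t(\delta_2)=0$. By Theorem~\ref{thm:smooth}, we may assume $C=\Sigma^\infty_+U$ with $U$ smooth. The claim is now Proposition~\ref{prop:geometric}.
\end{proof}

\begin{construction}[Linearization]\label{cst:gamma}
Let $X$ be a qcqs derived scheme, let $n\geq0$, and let $\epsilon\in\{\lis,\cdh\}$. We write
\[
h^\epsilon(N)=\pi_nN^\epsilon(X)\quad\text{for }N\in\SH(\Z).
\]
For a pointed presheaf $Z$ on $\Sm_\Z$, the unit $Z\to\Omega^\infty\Sigma^\infty Z$ induces a map
\[
\gamma\colon\pi_nZ^\epsilon(X)\to h^\epsilon(\Sigma^\infty Z),
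\]
which is natural in $Z$ and compatible with the comparison from $\lis$ to $\cdh$. If $f\colon\Sigma^\infty Z\to N$ is a map, then $f_*\circ\gamma$ is the map induced by the adjoint $Z\to\Omega^\infty N$.

By Lemma~\ref{lem:loop}, we have $\pi_nW_q^\epsilon(X)=h^\epsilon(\SigmaP^q\MA)$. If $y$ is an element of this group with $q\leq2$ and $t(y)=0$, then $\theta_q(t_q(y))=0$, and so
\begin{equation}\label{eqn:delta}
y=(\delta_q)_*\gamma(y).
\end{equation}
\end{construction}

\begin{theorem}\label{thm:lisse}
Let $X$ be a qcqs derived scheme, let $n\geq 0$, and let $\epsilon\in\{\lis,\cdh\}$. The Todd map
\[
h^\epsilon(\SigmaP^q\MA)\Big/\sum_{i\geq 2}a_i\cdot h^\epsilon(\SigmaP^{q+i}\MA)\to h^\epsilon(\KGL)
\]
is injective for $q\leq 2$ and bijective for $q\leq 0$. Its target is $\K_n(X)$ if $\epsilon=\lis$ and $\KH_n(X)$ if $\epsilon=\cdh$.
\end{theorem}

\begin{proof}
The target is identified by \eqref{eqn:K}, and it equals $\pi_nK^\epsilon(X)$ by Lemma~\ref{lem:loop}. For $q\leq 0$, the map induced by $a_1^{-q}\sigma\colon K\to W_q$ is a section of the Todd map, by \eqref{eqn:theta}.

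Let $q\leq 2$ and let $y\in h^\epsilon(\SigmaP^q\MA)$ satisfy $t(y)=0$. The category $\SH(\Z)$ is compactly generated and $h^\epsilon$ preserves filtered colimits. Hence $\gamma(y)$ is the image of some $g\in h^\epsilon(C)$, where $C\to\Sigma^\infty W_q$ is a map with compact source. By Proposition~\ref{prop:relation}, $\delta_q|_C$ is a finite sum $\sum_{i\geq2}a_iw_i$ with $w_i\colon C\to\SigmaP^{q+i}\MA$. By \eqref{eqn:delta}, we have $y=\sum_{i\geq2}a_i\cdot(w_i)_*g$.
\end{proof}

\begin{remark}[Reduction to one weight]\label{rmk:bass}
By the Bass fundamental theorem \cite[Proposition 4.12]{AHI}, $E^{p,q}(X)$ is a retract of $E^{p+b,q+b}(X\times\G_m^b)$ for $b\geq 0$, naturally in $E\in\MS_X$ and compatibly with $\P^1$-suspension. Suppose that $\max(q,p-q)\leq c$ and take $b=c-q$. Then $(p+b,q+b)=(2c-n,c)$ with $n=c-(p-q)\geq0$. To prove that the Todd map of $\MGL$ or of $\MA$ is injective or surjective in the range $\max(q,p-q)\leq c$, it therefore suffices to treat the bidegrees $(2c-n,c)$ with $n\geq0$.
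\end{remark}

\begin{corollary}\label{cor:KH}
Let $X$ be a qcqs scheme over a field. The map $(\MA^{**}(X)/I)^{p,q}\to\KH_{2q-p}(X)$ is injective if $\max(q,p-q)\leq 2$ and bijective if $\max(q,p-q)\leq 0$.
\end{corollary}

\begin{proof}
Every prime is either zero or invertible on $X$. By Proposition~\ref{prop:cdh}, we thus have $h^\cdh(\SigmaP^q\MA)=\MA^{2q-n,q}(X)$ for all $q\geq0$. Now combine Theorem~\ref{thm:lisse} and Remark~\ref{rmk:bass}.
\end{proof}

\section{The Conner--Floyd isomorphism without localization}

We return to the non-$\A^1$-invariant spectrum $\MGL$ and first recall its rational structure. By \cite[Section 9]{atiyah}, the Adams decomposition takes the form $\KGL_\Q\simeq\bigoplus_{j\in\Z}\SigmaP^j\H\Q$. Here $\H\Q$ is an oriented idempotent algebra with additive formal group law, it is stable under base change, and $\MGL_\Q$ is a module over it. We say that the $j$th summand has \emph{Adams weight} $j$. By \cite[Corollary 7.10]{AHI} and Lazard's theorem, we obtain $\L$-linear isomorphisms
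\begin{equation}\label{eqn:rational}
\MGL_\Q\simeq\bigoplus_{i\geq0}\L_i\otimes\SigmaP^i\H\Q,\qquad\KGL_\Q\simeq\H\Q[\beta^{\pm1}],
\end{equation}
under which the orientation $\MGL_\Q\to\KGL_\Q$ is induced by $\L\to\Z[\beta^{\pm1}]$. In particular, $\MGL_\Q=(\MA)_\Q$ over $\Z$. The Nisnevich sheaves $X\mapsto\MGL^{**}(X)_\Q$, taken on the level of spectra, therefore receive maps from the corresponding lisse extensions.

\begin{lemma}\label{lem:rational}
Let $X$ be a qcqs derived scheme.
\begin{enumerate}
\item Rationally, the Todd map on classes of weight $q$ lands in Adams weights $\geq q$, and its kernel consists of the classes in the submodule generated by $I$. This holds for the cohomology theories defined by $\MGL$, by $\MA$, and by the fiber of $\MGL\to\MA$.
\item For $n\geq0$, the map $\MGL_\lis^{2q-n,q}(X)_\Q\to\MGL^{2q-n,q}(X)_\Q$ is an isomorphism.
\end{enumerate}
\end{lemma}

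\begin{proof}
Assertion (i) follows from \eqref{eqn:rational}, since $\A^1$-localization commutes with sums and with $\SigmaP$. The analogue of (ii) for $\KGL_\Q$ holds by \eqref{eqn:K}. Both sides of (ii) commute with sums and retracts of motivic spectra, and $\SigmaP^q\MGL_\Q$ is a sum of retracts of $\KGL_\Q$.
\end{proof}

\begin{theorem}[Conner--Floyd isomorphism without localization]\label{thm:main}
Let $X$ be a qcqs derived scheme. The map
\[
t\colon\bigl(\MGL^{**}(X)/I\bigr)^{p,q}\to\K_{2q-p}(X)
\]
is surjective if $\max(q,p-q)\leq0$. If $\max(q,p-q)\leq 2$, its kernel is a torsion group with no $\ell$-torsion for any prime $\ell$ invertible on $X$.
\end{theorem}

\begin{proof}
For $n\geq0$, the class $\sigma$ induces a map $\K_n(X)=\pi_nK^\lis(X)\to\MGL^{-n,0}(X)$, which is a section of $t$ by \eqref{eqn:theta}. By Remark~\ref{rmk:bass}, this proves the surjectivity. The kernel is torsion by Lemma~\ref{lem:rational}(i). Again by Remark~\ref{rmk:bass}, it remains to prove that $t$ is $\ell$-locally injective in bidegree $(4-n,2)$, where $n\geq0$ and $\ell$ is invertible on $X$.

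Consider the graded $\L$-modules
\[
M_n=\bigoplus_q\MGL^{2q-n,q}(X)_{(\ell)},\qquad M'_n=\bigoplus_q\MA^{2q-n,q}(X)_{(\ell)},
\]
and define $F_n$ in the same way using the fiber of $\MGL\to\MA$. The Todd map sends the first of the following exact sequences to the second:
\begin{gather*}
M'_{n+1}\xrightarrow{\partial}F_n\to M_n\to M'_n\xrightarrow{\partial}F_{n-1},\\
\KH_{n+1}(X)_{(\ell)}\xrightarrow{\partial}F^\K_n\to\K_n(X)_{(\ell)}\to\KH_n(X)_{(\ell)}\xrightarrow{\partial}F^\K_{n-1}.
\end{gather*}
The groups $F_*$ and $F_*^\K$ are rational by Corollary~\ref{cor:rational}. By Proposition~\ref{prop:cdh}, the weight $q$ part of $M_n'$ is $h^\cdh(\SigmaP^q\MA)_{(\ell)}$ for $q\geq 0$. Let $x\in M_n$ have weight $2$ and satisfy $t(x)=0$. We must show that $x\in IM_n$. In doing so, we may multiply $x$ by integers prime to $\ell$.

\emph{Step 1: we may assume that $x$ maps to zero in $M_n'$.} After such a multiplication, the image of $x$ in $M'_n$ is represented by some $y\in\pi_nW_2^\cdh(X)$ with $t(y)=0$. Let $W_\Q=\Omega^\infty\SigmaP^2\MGL_\Q$ over $\Z$. By Lemmas \ref{lem:loop} and~\ref{lem:rational}(ii), the rationalization of $x$ comes from an element $y_0\in\pi_nW_\Q^\lis(X)$. The elements $y$ and $y_0$ have the same image in $\pi_nW_\Q^\cdh(X)$, since this group is the weight $2$ part of $M_n'\otimes\Q$. Hence $\gamma(y)$ and $\gamma(y_0)$ have the same image in $h^\cdh(\Sigma^\infty W_\Q)$.

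On Nisnevich stalks, $W_2\to W_\Q$ is the rationalization of a connected infinite loop space. So $\Sigma^\infty W_2\to\Sigma^\infty W_\Q$ is a rational isomorphism, and $\gamma(y)$ lies rationally in the image of $h^\lis(\Sigma^\infty W_2)_\Q$. Both $h^\lis$ and $h^\cdh$ preserve filtered colimits. We can therefore find a compact object $C$ over $\Sigma^\infty W_2$ and a lift $g\in h^\cdh(C)$ of $\gamma(y)$ that lies rationally in the image of $h^\lis(C)_\Q$.

By Proposition~\ref{prop:relation}, we can write $\delta_2|_C=\sum_{i\geq2}a_iw_i$. By \eqref{eqn:delta}, we get
\[
y=\sum_{i\geq2}a_iy_i,\quad\text{where}\quad y_i=(w_i)_*g.
\]
Each $y_i$ comes rationally from lisse cobordism, hence from $M_n\otimes\Q$. Since $F_{n-1}$ is torsion-free, it follows that $\partial y_i=0$. Thus $y_i$ lifts to some $x_i\in M_n$, and we replace $x$ by $x-\sum_ia_ix_i$.

\emph{Step 2: the case where $x$ comes from $z\in F_n$.} As $t(x)=0$, we have $t(z)=\partial\eta$ for some $\eta\in\KH_{n+1}(X)_{(\ell)}$. We may assume that $\eta$ belongs to $\KH_{n+1}(X)=\pi_{n+1}K^\cdh(X)$. The map $\theta_2$ then gives an element $\theta(\eta)\in M'_{n+1}$ of weight $2$, and \eqref{eqn:theta} gives
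\[
\eta=t(\theta(\eta))+\rk_*(\eta)+(\det-1)_*(\eta).
\]
Rationally, the second term has Adams weight $0$. The third term has Adams weight $1$. Indeed, on $\Pic$ we have $[\mathcal L]-1=\exp(c)-1$, where $c=\log[\mathcal L]$ is a reduced class of Adams weight $1$, and products of reduced classes vanish on the sphere $S^{n+1}$.

The map $\partial$ respects Adams weights. By Lemma~\ref{lem:rational}(i), both $\partial\eta=t(z)$ and $\partial t(\theta(\eta))$ have Adams weights $\geq2$. Since $F_n^\K$ is rational, the last two terms above are killed by $\partial$. Hence
\[
t(z-\partial\theta(\eta))=0.
\]
By Lemma~\ref{lem:rational}(i), the element $z-\partial\theta(\eta)$ belongs to $IF_n$. Its image in $M_n$ is $x$, so $x\in IM_n$.
\end{proof}

The example in the second part of the next proposition is an algebraic form of Atiyah's example for the group $\Z/2\times\Z/2$ \cite{Atiyah}.

\begin{proposition}[Optimality]\label{prop:sharp}
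The map \eqref{eqn:todd} is not surjective for $X=\Spec\Q$ and $(p,q)=(2,1)$. There is a smooth $\Q$-variety for which it is not injective for $(p,q)=(6,3)$. The same holds for $\MA$ and $\MGL_\lis$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rational}(i), the Todd image of a class of weight $1$ has rank zero. This proves the first claim.

Let $Y$ be the complement of the zero section in the line bundle $\O(2)$ over $\P^2_\Q$, and let $X=Y\times Y$. The two pullbacks of $\O(1)$ to $X$ have trivial squares. Their first Chern classes $x$ and $y$ therefore satisfy $2x=\beta x^2$ and $2y=\beta y^2$ in $\MGL^{**}(X)/I$. It follows that
\[
\beta(x^2y-xy^2)=2xy-2xy=0,
\]
so $x^2y-xy^2$ lies in the kernel of $t$. This class is not zero, because its image in
\[
\mathrm{CH}^*(X)=\Z[x,y]/(x^3,y^3,2x,2y)
\]
is not zero. Both arguments apply to $\MA$, which agrees with $\MGL_\lis$ on smooth $\Q$-schemes.
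\end{proof}

\begin{remark}
The invertibility of $\ell$ enters the proof of Theorem~\ref{thm:main} through Corollary~\ref{cor:rational} and Proposition~\ref{prop:cdh}. For $\F_\ell$-schemes, the latter holds integrally. By Corollary~\ref{cor:KH}, any remaining kernel in the range $\max(q,p-q)\leq 2$ is then caused by the difference between $\MGL$ and $\MA$ at the prime $\ell$. We leave open whether such a kernel can occur.
\end{remark}

\begin{thebibliography}{BEH$^+$21}

\bibitem[AHI24]{atiyah} T.~Annala, M.~Hoyois, and R.~Iwasa, \emph{Atiyah duality for motivic spectra}, arXiv:2403.01561.

\bibitem[AHI25]{AHI} T.~Annala, M.~Hoyois, and R.~Iwasa, \emph{Algebraic cobordism and a Conner--Floyd isomorphism for algebraic K-theory}, J. Amer. Math. Soc. \textbf{38} (2025), 243--289.

\bibitem[Ati61]{Atiyah} M.~F. Atiyah, \emph{Characters and cohomology of finite groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{9} (1961).

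\bibitem[BEH$^+$21]{BEHKSY} T.~Bachmann, E.~Elmanto, M.~Hoyois, A.~A. Khan, V.~Sosnilo, and M.~Yakerson, \emph{On the infinite loop spaces of algebraic cobordism and the motivic sphere}, \'Epijournal G\'eom. Alg\'ebrique \textbf{5} (2021).

\bibitem[BEM25]{BEM} T.~Bachmann, E.~Elmanto, and M.~Morrow, \emph{$\A^1$-invariant motivic cohomology of schemes}, arXiv:2508.09915.

\bibitem[BH21]{norms} T.~Bachmann and M.~Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque \textbf{425} (2021).

\bibitem[BH26]{BHop} T.~Bachmann and M.~J. Hopkins, \emph{Motivic Eilenberg--Mac Lane spaces at the characteristic}, arXiv:2611.02320.

\bibitem[Bur26]{Burghardt} V.~Burghardt, \emph{Loyalty of the affine line in motivic homotopy theory}, arXiv:2610.11802.

\bibitem[Cis13]{Cisinski} D.-C. Cisinski, \emph{Descente par \'eclatements en K-th\'eorie invariante par homotopie}, Ann. of Math. \textbf{177} (2013).

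\bibitem[DL14]{DL} S.~Dai and M.~Levine, \emph{Connective algebraic K-theory}, J. K-Theory \textbf{13} (2014).

\bibitem[Dru19]{Druzhinin} A.~Druzhinin, \emph{Stable connectivity over a base}, preprint, 2019.

\bibitem[EHK$^+$20]{EHKSY} E.~Elmanto, M.~Hoyois, A.~A. Khan, V.~Sosnilo, and M.~Yakerson, \emph{Modules over algebraic cobordism}, Forum Math. Pi \textbf{8} (2020).

\bibitem[EM23]{EM} E.~Elmanto and M.~Morrow, \emph{Motivic cohomology of equicharacteristic schemes}, arXiv:2309.08463.

\bibitem[Gei04]{Geisser} T.~Geisser, \emph{Motivic cohomology over Dedekind rings}, Math. Z. \textbf{248} (2004).

\bibitem[Hoy15]{Hoyois} M.~Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine Angew. Math. \textbf{702} (2015).

\bibitem[Kha16]{Khan} A.~A. Khan, \emph{Motivic homotopy theory in derived algebraic geometry}, Ph.D. thesis, Universit\"at Duisburg-Essen, 2016.

\bibitem[KST18]{KST} M.~Kerz, F.~Strunk, and G.~Tamme, \emph{Algebraic K-theory and descent for blow-ups}, Invent. Math. \textbf{211} (2018).

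\bibitem[S{\O}09]{SO} M.~Spitzweck and P.~A. {\O}stv{\ae}r, \emph{The Bott inverted infinite projective space is homotopy algebraic K-theory}, Bull. Lond. Math. Soc. \textbf{41} (2009).

\bibitem[Spi18]{Spitzweck} M.~Spitzweck, \emph{A commutative $\P^1$-spectrum representing motivic cohomology over Dedekind domains}, M\'em. Soc. Math. Fr. \textbf{157} (2018).

\bibitem[Sus83]{Suslin} A.~Suslin, \emph{On the K-theory of algebraically closed fields}, Invent. Math. \textbf{73} (1983).

\bibitem[Wil75]{Wilson} W.~S. Wilson, \emph{The $\Omega$-spectrum for Brown--Peterson cohomology, Part II}, Amer. J. Math. \textbf{97} (1975).

\end{thebibliography}

\end{document}
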